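\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator*{\res}{res}

\title[Magnetic systems with a quadratic integral]{Classification of two-dimensional magnetic systems with a quadratic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all natural Hamiltonian systems with magnetic field on a Riemannian surface which have an additional integral quadratic in momenta. Near a generic point such a system either has zero magnetic field, or has a linear integral, or belongs to one of two explicit families. The first is determined by a polynomial of degree at most five, the second by a conic and a cubic in the plane. This proves the completeness conjectured by Marikhin and Sokolov. As applications we settle the elliptic and parabolic cases on the Euclidean plane and describe all analytic systems of this kind on the two-dimensional sphere.
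\end{abstract}

\maketitle

\section{Introduction}

It has been known since the XIX century that a natural system on a surface with an additional integral quadratic in momenta can be brought near a generic point to the Liouville form
$$
H=\frac{p_1^2+p_2^2+U_1(x)+U_2(y)}{u(x)-v(y)},
$$
in which the variables separate. The Euler two-centre problem and the geodesic flow on an ellipsoid are the best known examples. The corresponding metrics on the sphere were described by Kolokoltsov \cite{Ko} (see also \cite{BMF}).

With a magnetic field the integrability conditions become nonlinear and overdetermined. Their solutions include the Clebsch and Steklov--Lyapunov cases of rigid body motion in a fluid. Dorizzi, Grammaticos, Ramani and Winternitz \cite{DGRW} began a systematic search on the Euclidean plane. The Cartesian and polar types of integral were worked out in \cite{DGRW,MW,BW}, but for the elliptic and parabolic types only partial results have been available (see \cite{PR} and the recent account by Ekelchik and Marchesiello \cite{EM}).

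For general metrics the integrability conditions were studied by Ferapontov and Fordy \cite{FF}, and large families of solutions were found by Yehia \cite{Y1,Y2,Y3} and by Marikhin and Sokolov \cite{MS}. The latter authors arranged the known examples in three classes and conjectured that there are no others \cite[Hypothesis 2]{MS}. The local description of these systems is listed as an open problem by Bolsinov, Matveev, Miranda and Tabachnikov \cite[\S3.1.1]{BMMT}.

Our starting point was the two-centre problem on the sphere in the field of a Dirac monopole found by Veselov and Ye \cite{VY1}, whose potential in the elliptic coordinates is
$$
U=-\frac{\mu}{\sqrt u-\sqrt v}.
$$
It came out of a classification for {\it constant} magnetic field, begun by Ferapontov, Sayles and Veselov and completed in \cite{VY2}.

In this paper we solve the problem {\it with no assumptions on the Riemannian metric, the magnetic field or the potential} other than smoothness (Theorem 1). Apart from two elementary cases, there are exactly two families. We then list the systems on surfaces of constant curvature (Theorem 2) and the analytic systems on the sphere with an arbitrary metric (Theorem 3).

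The general members of the two families are already in \cite{MS}, and our contribution is the proof that nothing else exists. We also take from \cite{MS} a generating function, rational in a spectral parameter $t$. We show that a certain second derivative of this function is a polynomial in $t$ of degree at most five. If this polynomial does not depend on the point, we get the first family. If it does, the points of the configuration space become curves on a rational algebraic surface, and a count of poles shows that these curves can be taken to be lines in a plane. This gives the second family.

\section{Two families}

Consider a connected oriented surface with a smooth Riemannian metric, a magnetic field of density $B$ and a potential $U$. The Hamiltonian is $H=|p|^2+U$, where $p$ is the magnetic (gauge invariant) momentum. By a {\it quadratic integral} we mean an integral $F$ of degree two in $p$, with smooth coefficients, whose quadratic part is not a constant multiple of $|p|^2$.

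The quadratic part of $F$ is an integral of the geodesic flow. Hence outside a discrete set there are local Liouville coordinates (see \cite{BMF}), in which
$$
ds^2=\lambda(dx^2+dy^2),\qquad \lambda=u(x)-v(y)>0,
$$
\begin{equation}\label{HF}
H=\frac{p_1^2+p_2^2}{\lambda}+U,\qquad
F=\frac{vp_1^2+up_2^2}{\lambda}+2\phi_1p_1+2\phi_2p_2+V.
\end{equation}
The equations of motion are
$$
\dot x=H_{p_1},\quad \dot y=H_{p_2},\quad
\dot p_1=-H_x+\lambda BH_{p_2},\quad \dot p_2=-H_y-\lambda BH_{p_1}.
$$
The cubic terms of $\dot F$ vanish, and the quadratic terms give
$$
2\lambda\phi_{1,x}=2\lambda\phi_{2,y}=-\phi_1\lambda_x-\phi_2\lambda_y,
\qquad \lambda B=\phi_{1,y}+\phi_{2,x}.
$$
In particular $(\lambda\phi_1)_x+(\lambda\phi_2)_y=0$. So these conditions mean that
\begin{equation}\label{B}
\phi_1=\frac{\psi_y}{\lambda},\qquad \phi_2=-\frac{\psi_x}{\lambda},\qquad
\lambda B=\Big(\frac{\psi_y}{\lambda}\Big)_y-\Big(\frac{\psi_x}{\lambda}\Big)_x
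\end{equation}
for a solution $\psi$ of the Euler--Darboux equation
\begin{equation}\label{ED}
2\lambda\psi_{xy}=u'\psi_y-v'\psi_x.
\end{equation}
The remaining terms give
\begin{equation}\label{V}
V_x=vU_x-2B\psi_x,\qquad V_y=uU_y-2B\psi_y,\qquad \psi_xU_y=\psi_yU_x.
\end{equation}
Thus the system and its integral are determined by $u,v,\psi$ and $U$. We ignore additive constants in $\psi,U,V$, and write
$$
Q(t)=(t-u)(t-v).
$$

\medskip
\noindent{\bf Family I.} Let $S(t)=st^n+\dots$ be a non-zero real polynomial of degree $n\le5$, and let
\begin{equation}\label{Iuv}
u'^2=4S(u)\ne0,\qquad v'^2=-4S(v)\neq0.
\end{equation}
For each complex root $e$ of $S$, of multiplicity $m_e$, and for $e=\infty$ choose
$$
\gamma_e(t)=\sum_{j=1}^{m_e}\frac{\nu_{e,j}}{(t-e)^j},\qquad
\gamma_\infty(t)=\sum_{j=-1}^{3-n}\nu_jt^j,
$$
where $\gamma_\infty=0$ if $n=5$. There are five constants in all. Put
\begin{equation}\label{Ipsi}
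\psi=\sum_e\res_{t=e}\gamma_e(t)\sqrt{Q(t)}\,dt,\qquad
U=\begin{cases}-s\psi^2,& n=5,\\ -2s\nu_{3-n}\psi,& n<5.\end{cases}
\end{equation}
The sum includes $e=\infty$, where $\sqrt Q\sim t$, and the constants are such that $\psi$ and $U$ are real. For five simple roots this is $\psi=\sum\nu_{e,1}\sqrt{(e-u)(e-v)}$.

We include in Family I the following limit, in which the second equation in (\ref{Iuv}) is dropped. The function $v$ is a constant, and $S=\sigma(t-v)^m+O((t-v)^{m+1})$ with $m\ge2$, $\sigma\ne0$. At the root $e=v$ the function $\gamma_e\sqrt Q$ in (\ref{Ipsi}) is replaced by $\gamma\sqrt{u-t}$, where
\begin{equation}\label{Ideg}
\gamma=\sum_{j=1}^{m-1}\frac{\alpha_j}{(t-v)^j},\qquad \alpha_1''=-\sigma\alpha_{m-1}.
\end{equation}
Here $\alpha_1$ is a function of $y$ and the other $\alpha_j$ are constants.

\medskip
\noindent{\bf Family II.} Let $G(t,\eta)$ and $C(t,\eta)$ be real polynomials of degrees at most 2 and 3, and let $G_2$ and $C_3$ be their homogeneous parts of these degrees. The configuration space is an open set of {\it lines} $\eta=at+b$ meeting the conic $G=0$ at two real points
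$$
z_1=(u,au+b),\qquad z_2=(v,av+b),\qquad u>v,
$$
for which $c=G_2(1,a)>0$ and $C(z_1)>0>C(z_2)$. Let $\omega_i$ be the pull-back by $z_i$ of the form $dt/G_\eta=-d\eta/G_t$ on the conic. Put
\begin{equation}\label{II}
dx^2=\frac{\omega_1^2}{C(z_1)},\quad dy^2=-\frac{\omega_2^2}{C(z_2)},\quad
\psi=\int\frac{da}{G_2(1,a)^{3/2}},\quad U=-\frac{C_3(1,a)}{G_2(1,a)}.
\end{equation}
The conic may be a pair of lines. If one of them is $t=\mathrm{const}$, then $u$ or $v$ is constant.

\begin{theorem}
All systems of Families I and II have a quadratic integral. Conversely, suppose that a smooth system has a quadratic integral $F$. Then near every point of an open dense set, possibly after changing the sign of $F$, one of the following holds:
\begin{enumerate}
\item $B=0$;
\item the metric, $B$ and $U$ depend on only one of $x,y$, so there is a linear integral;
\item the system belongs to Family I;
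\item the system belongs to Family II.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections. With the reality and sign conditions omitted it applies equally to holomorphic pairs (\ref{HF}). For non-constant $u,v$ this is the setting of \cite{MS}. Family I is their Class 1, and Family II consists, up to linear changes of the pair $H,F$, of their Classes 2 and 3, where the plane cubic and the lines were first noticed. So their conjecture holds up to such changes.

\section{Generating function}

We work on a disc $D$ with points $q=(x,y)$, and $d$ denotes the differential in $q$ at fixed $t$. To {\it shrink} $D$ means to replace it by a smaller non-empty open disc. Since the initial disc is arbitrary, we may do this finitely many times in the proof of Theorem 1. After shrinking, any given polynomials in $t$ with smooth complex coefficients have constant degrees, smooth roots and a smooth greatest common divisor.

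In this section and the next we assume that $\psi_x\psi_y\ne0$ on $D$. Define
\begin{equation}\label{W}
W=V-tU+\frac1\lambda\Big(\frac{\psi_x^2}{t-u}+\frac{\psi_y^2}{t-v}\Big),\qquad
\beta=(t-v)\psi_x\,dx+(t-u)\psi_y\,dy.
\end{equation}
We call a function $f(t;q)$ {\it invariant} if $df\wedge\beta=0$ for all $t$. The following is a version of \cite[Proposition 1]{MS}.

\begin{proposition}\label{gen}
Let $\phi_1,\phi_2,B$ be given by (\ref{B}). Then $F$ is an integral if and only if the form $Q^{-3/2}\beta$ is closed and $W$ is invariant.
\end{proposition}

\begin{proof}
We have
$$
d(Q^{-3/2}\beta)=\tfrac12Q^{-3/2}(u'\psi_y-v'\psi_x-2\lambda\psi_{xy})\,dx\wedge dy,
$$
so the first condition is (\ref{ED}). It says that $\dot F$ is an affine function of $p$. On each cotangent plane $F-tH$ has the critical point
$$
p(t)=\Big(\frac{\psi_y}{t-v},\,-\frac{\psi_x}{t-u}\Big)
$$
with critical value $W$. At this point
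$$
\dot F=\dot F-t\dot H=\dot xW_x+\dot yW_y
=\frac2\lambda\Big(\frac{\psi_yW_x}{t-v}-\frac{\psi_xW_y}{t-u}\Big).
$$
The points $p(t)$ do not lie on a line, so $\dot F\equiv0$ exactly when this expression vanishes for all $t$.
\end{proof}

Assume now that $F$ is an integral. For an invariant $f$ define $\delta f$ by
$$
df=\delta f\cdot Q^{-3/2}\beta.
$$
Applying $d$ we see that $\delta f$ is again invariant. For $f=P/Q^{m/2}$, where $P$ is a polynomial in $t$, the invariance means that
\begin{equation}\label{inv}
\frac{(t-u)P_x+\frac m2u'P}{\psi_x}=\frac{(t-v)P_y+\frac m2v'P}{\psi_y},
\end{equation}
and $\delta f$ is this common value divided by $Q^{(m-1)/2}$. Since $QW$ is a polynomial of degree at most 3, we get
\begin{equation}\label{NT}
\delta W=\frac{N}{\sqrt Q},\qquad \delta^2W=T,
\end{equation}
where $N$ and $T$ are {\it polynomials} in $t$ of degrees at most 4 and 5.

Note also that for a polynomial invariant $A$ we have $dA=r\beta$ with a polynomial $r$ of smaller degree, because $t-u$ and $t-v$ are coprime.

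\begin{lemma}\label{dim}
For given $m$ and $k$, the invariants $P/Q^{m/2}$ with $\deg P\le k$ form a complex vector space of dimension at most $(k+1)(k+2)/2$.
\end{lemma}

\begin{proof}
Freeze the principal part of (\ref{inv}) at a point, taken as the origin. We get the operator $(t-u)\psi_y\partial_x-(t-v)\psi_x\partial_y$ with coefficients independent of $x,y$. A solution which is homogeneous of degree $j$ in $x,y$ and polynomial of degree at most $k$ in $t$ has the form
$$
g(t)\big((t-v)\psi_x\,x+(t-u)\psi_y\,y\big)^j.
$$
As $u\ne v$, the function $g$ is a polynomial of degree at most $k-j$.

For $j=k+1$ there are no non-zero solutions, at any point of $D$. Hence, after differentiating (\ref{inv}) $k$ times, we can express all derivatives of $P$ of order $k+1$ linearly through the lower ones, with smooth coefficients. So $P$ is determined by its $k$-jet at one point. Its lowest non-zero Taylor term solves the frozen equation, which bounds the dimension by $\sum_{j=0}^k(k+1-j)$.
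\end{proof}

\section{Auxiliary rational surface}

The following statement is the main step of the proof.

\begin{proposition}\label{main}
Suppose that $u'\ne0$ and $dT\not\equiv0$. Then, after shrinking $D$, there is an invariant $A=a(q)t+b(q)$ with $dA\ne0$.
\end{proposition}

We regard the points $q$ as rational curves on a complex surface, as in Hitchin's twistor description of projective structures \cite{Hi}. The algebraic dependence below is obtained by a classical count (cf. Andreotti \cite{An}). For related rationality results on neighbourhoods of rational curves see Lvovski \cite{Lv}.

Shrink $D$ so that $dT$ is a non-zero polynomial at every point, and put $R=(\delta W)^2=N^2/Q$.

\begin{lemma}\label{rat}
After shrinking $D$, there is a polynomial invariant $A$ such that $W$ and $R$ belong to $\mathbb C(t,A)$.
\end{lemma}

\begin{proof}
{\it Step 1: the surface.} The $(n+1)^3$ invariants $t^iW^jR^k$ with $0\le i,j,k\le n$ have the form $P/Q^{2n}$ with $\deg P\le12n$. By Lemma \ref{dim} they are linearly dependent for large $n$. At each $q$ some irreducible factor of the resulting polynomial relation vanishes identically in $t$. So after shrinking
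$$
\Pi(t,W,R)=0
$$
for an irreducible polynomial $\Pi$ with constant coefficients. It involves $R$, because $W$ has the moving pole $t=u$. Let $\mathcal K$ be the function field of the surface $\Pi=0$.

Every $q$ gives a curve $t\mapsto(t,W,R)$ on this surface. A given curve can arise for at most two values of $u$, since $u$ is a pole of $W$. Hence every non-zero element of $\mathcal K$ restricts to a non-zero rational function of $t$ for all $q$ outside finitely many lines $x=\mathrm{const}$. These restrictions are invariant. Since $dR=2T\,dW$, we have $T=-\Pi_W/(2\Pi_R)\in\mathcal K$.

{\it Step 2: the curves.} Take a smooth projective model $X$ of $\mathcal K$ on which $t:X\to\mathbb P^1$ is a morphism. The homogeneous coordinates on $X$ can be written as polynomials in $t,W,R$. Substituting our functions, shrinking $D$, and clearing denominators and common factors, we get a smooth map
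$$
\iota:D\times\mathbb P^1\to X,
$$
holomorphic in $t$. For each $q$ its image $\Gamma_q$ is a section of $t$, and so is a smooth rational curve. The existence of a section implies that the general fibre of $t$ is irreducible.

The derivatives $\iota_x,\iota_y$ are holomorphic sections of the line bundle $\ker dt|_{\Gamma_q}$, which is the normal bundle of $\Gamma_q$. Their ratio
$$
\frac{W_x}{W_y}=\frac{(t-v)\psi_x}{(t-u)\psi_y}
$$
is not constant in $t$. Therefore the self-intersection number $\Gamma_q^2$ is at least 1.

If some point of $X$ lies on $\Gamma_q$ for all $q$ in an open set, blow it up and shrink $D$. This lowers $\Gamma_q^2$ by one, while the bound $\Gamma_q^2\ge1$ holds on the new model too. So the process stops. We may thus assume that any given finite subset of $X$ is missed by $\Gamma_q$ for an open dense set of $q$.

{\it Step 3: a disjoint curve.} Since $T\notin\mathbb C(t)$, the polar divisor of $T$ has an irreducible component $E$ not contained in a fibre. Choose a generic $\Gamma=\Gamma_q$, missing the indeterminacy points of $T$ and the points of $E$ over $t=\infty$. The restriction of $T$ to $\Gamma$ is a polynomial in $t$, so $\Gamma\cap E=\emptyset$. All $\Gamma_q$ are homologous, hence $E\cdot\Gamma_q=0$. As $\Gamma_q^2>0$, none of them equals $E$, so all of them are disjoint from $E$.

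{\it Step 4: the generator.} A smooth projective surface containing a smooth rational curve with positive self-intersection is rational \cite[Proposition V.4.3]{BHPV}. Thus $H^1(X,\mathcal O_X)=0$, and the exact sequence
$$
0\to\mathcal O_X\to\mathcal O_X(\Gamma)\to\mathcal O_\Gamma(\Gamma)\to0
$$
gives a rational function $\zeta$ with polar divisor $\Gamma$. It has degree one on the general fibre, so $\mathcal K=\mathbb C(t,\zeta)$.

The function $\zeta$ is holomorphic along the compact curve $E$, and subtracting a constant we may assume that it vanishes there. Since its degree on the general fibre is one, all its other zeros lie in fibres. Choose a non-zero polynomial $g(t)$ such that $A=g(t)/\zeta$ has poles only on $E$ and over $t=\infty$. Then $A$ is a polynomial in $t$ on every $\Gamma_q$, and $\mathcal K=\mathbb C(t,A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
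We first normalise $A$. Write $dA=r\beta$, where $r\not\equiv0$ since $W\in\mathbb C(t,A)$. Shrink $D$ so that $r$ has constant degree and each of its roots is either constant or has nowhere vanishing differential. If $t_0$ is a constant root, then $A(t_0;q)$ is a constant $A_0$. Replacing $A$ by $(A-A_0)/(t-t_0)$ divides $r$ by $t-t_0$. When no constant roots remain, let $k=\deg r+1$. The coefficients of $A$ at the powers $t^j$ with $j>k$ are constants, and we discard these terms. Now $A$ has degree $k\ge1$, and

\smallskip
$(*)$ {\it neither the leading coefficient of $A$, nor $A(t_0;q)$ for any $t_0\in\mathbb C$, is constant on an open subset of $D$.}
\smallskip

Write a non-zero $f\in\mathbb C(t,A)$ as
$$
f=\frac{\Pi_1(t,A)}{g(t)\,\Pi_2(t,A)},
$$
where $g\in\mathbb C[t]$, the polynomials $\Pi_1,\Pi_2\in\mathbb C[t,\eta]$ are coprime, and $\Pi_2$ has no factor $t-t_0$. Let $\ell(f)$ be the degree of $\Pi_2$ when $t$ has weight 1 and $\eta$ has weight $k$. By $(*)$, for generic $q$ the polynomial $\Pi_2(t,A)$ has degree exactly $\ell(f)$ in $t$. Also by $(*)$, it does not vanish at the finitely many roots of the resultant of $\Pi_1$ and $\Pi_2$ with respect to $\eta$. So none of its roots cancels, and {\it $f$ has at least $\ell(f)$ finite poles}, counted with multiplicity.

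For $f=W$ the polynomial $\Pi_2$ involves $\eta$, because the pole $u$ moves. Hence
$$
k\le\ell(W)\le2.
$$
If $k=1$ we are done.

Suppose that $k=2$. Then $\Pi_2$ is proportional to $\eta-\theta(t)$ with $\deg\theta\le2$. Subtracting $\theta$ from $A$, which preserves $(*)$, we get
$$
A=cQ,\qquad W=\sum_{j\ge-1}w_j(t)A^j,
$$
where $c=c(q)$, the sum is finite and $w_j\in\mathbb C(t)$. If some $w_j$ had a pole at $t_0$, the most singular terms would give a non-trivial algebraic equation for $A(t_0;q)$ on the set where $A(t_0;q)\ne0$. This contradicts $(*)$, so the $w_j$ are polynomials. In the same way $W=O(t)$ at infinity implies $\deg w_j+2j\le1$. Therefore
$$
W=\frac{w_{-1}}{A}+w_0.
$$
Since $\delta A=rQ^{3/2}$, this gives
$$
R=\frac{w_{-1}^2}{A}\cdot\frac{r^2}{c^3}.
$$
So $f=r^2/c^3$ belongs to $\mathbb C(t,A)$. It is a polynomial in $t$ of degree 2. Hence $\ell(f)=0$, and the argument just used for $W$ gives $f=f_0(t)+f_1A$ with $f_1\in\mathbb C$. Then $R=w_{-1}^2(f_1+f_0/A)$, and $dR=2T\,dW$ implies $2T=w_{-1}(t)f_0(t)$. This contradicts $dT\ne0$.
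\end{proof}

\section{Proof of the classification}

\begin{lemma}\label{lemII}
If $F$ is an integral, $\psi_x\psi_y\ne0$, and there is an invariant $A=at+b$ with $dA\ne0$, then after shrinking $D$ the system belongs to Family II. All systems of Family II have a quadratic integral.
\end{lemma}

\begin{proof}
We begin with an identity on the space of lines meeting a conic at two points. On such a line $G(t,at+b)=cQ(t)$. Differentiating the relation $\eta_i=at_i+b$ for $z_i=(t_i,\eta_i)$ gives
$$
t_i\,da+db=d\eta_i-a\,dt_i=-(G_t+aG_\eta)\,\omega_i=-cQ'(t_i)\,\omega_i.
$$
By interpolation,
\begin{equation}\label{line}
d(at+b)=-c\big((t-v)\,\omega_1+(t-u)\,\omega_2\big).
\end{equation}

Now let $x,y$ be any local parameters of $z_1,z_2$ respectively, and let $d\psi=c^{-3/2}da$. By (\ref{line}),
$$
\psi_x\,dx=-c^{-1/2}\omega_1,\qquad \psi_y\,dy=-c^{-1/2}\omega_2,\qquad d(at+b)=c^{3/2}\beta.
$$
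So with $\eta=at+b$ the form $Q^{-3/2}\beta=G^{-3/2}d\eta$ is closed, and $C/G$ is invariant. The residues of $C/G$ at $u$ and $v$ are $C(z_1)/(c\lambda)$ and $-C(z_2)/(c\lambda)$. Therefore
\begin{equation}\label{CG}
W=\frac{C(t,at+b)}{G(t,at+b)}
\end{equation}
has the form (\ref{W}), for some $V$, exactly when $x,y,U$ satisfy (\ref{II}). With Proposition \ref{gen} this proves the second statement.

For the first statement we may take $A$ real, since the real and imaginary parts of its coefficients define invariants. After shrinking and a change of sign, $dA=c^{3/2}\beta$ with a function $c(q)>0$. The form $(cQ)^{-3/2}dA$ is closed, so $cQ$ is invariant. Thus $cQ$ and $cQW$ are polynomial invariants of degrees at most 2 and 3.

The invariants $t^iA^j$ with $i+j\le k$ are linearly independent. By Lemma \ref{dim} they span all polynomial invariants of degree at most $k$. Hence
$$
cQ=G(t,A),\qquad cQW=C(t,A)
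$$
for real polynomials $G,C$ of degrees at most 2 and 3. The relation $dA=c^{3/2}\beta$ shows that $da\wedge db\ne0$, that $d\psi=c^{-3/2}da$, and that $z_1$ depends only on $x$ and $z_2$ only on $y$. We are now in the situation considered above, and (\ref{CG}) implies (\ref{II}).
\end{proof}

\begin{lemma}\label{lemI}
Let $u'\ne0$, and let $v'$ vanish either nowhere or identically. If $F$ is an integral, $\psi_x\psi_y\ne0$ and $dT\equiv0$, then after shrinking $D$ the system belongs to Family I. All systems of Family I have a quadratic integral.
\end{lemma}

\begin{proof}
Put $T=2S(t)$. By (\ref{inv}), $N(u)=u'\psi_x\ne0$. So $N^2/Q$ has a moving pole, $\delta W$ depends on $q$, and $S\ne0$. Shrink $D$ so that $S(u)\neq0$, and also $S(v)\neq0$ if $v'\ne0$. Define
$$
Z=\frac{N}{2S},\qquad Y=\frac{Z}{\sqrt Q}=\frac{\delta W}{2S}.
$$
Then $\delta Y=1$ and $\delta(W-SY^2)=0$, so
\begin{equation}\label{SY}
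dY=Q^{-3/2}\beta,\qquad W=SY^2+w(t),\quad w\in\mathbb C(t).
\end{equation}
The first of these relations is equivalent to
\begin{equation}\label{Z}
(t-u)Z_x+\tfrac12u'Z=\psi_x,\qquad (t-v)Z_y+\tfrac12v'Z=\psi_y.
\end{equation}

At a root $e\ne v$ of $S$ the form $dY$ is regular, so the principal part $\gamma_e$ of $Y$ does not depend on $q$. At infinity $Y=O(t^{3-n})$ and $dY=t^{-2}d\psi+O(t^{-3})$. With a suitable additive constant in $\psi$ this gives
\begin{equation}\label{inf}
Y=\gamma_\infty+\psi t^{-2}+O(t^{-3}).
\end{equation}

If $v$ is constant, the right-hand side of (\ref{inv}) shows that $t-v$ divides $N$ and $(t-v)^2$ divides $S$. So $v$ is a root of multiplicity $m\ge2$, and $\Phi=Z/\sqrt{u-t}$ has there a pole of order at most $m-1$. By (\ref{Z}),
$$
\Phi_x=-\frac{\psi_x}{(u-t)^{3/2}},\qquad \Phi_y=\frac{\psi_y}{(t-v)\sqrt{u-t}}.
$$
Hence the principal part of $\Phi$ is a sum $\gamma$ as in (\ref{Ideg}), in which only $\alpha_1=\alpha_1(y)$ varies, and $\alpha_1'=\psi_y/\sqrt\lambda$.

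In both cases the residue theorem for $Z\,dt$ gives the formula (\ref{Ipsi}) for $\psi$. It remains to compare the singularities of $SY^2=SZ^2/Q$ with those of (\ref{W}).

\begin{itemize}
\item At a root $e\ne v$ the principal part is that of $S\gamma_e^2$, which does not depend on $q$.
\item By (\ref{Z}), $Z(u)=2\psi_x/u'$, so the residue at $u$ is $4S(u)\psi_x^2/(\lambda u'^2)$. It equals $\psi_x^2/\lambda$ exactly when $u'^2=4S(u)$. If $v'\ne0$, the condition at $v$ is likewise $v'^2=-4S(v)$.
\item If $v$ is constant, the principal part at $v$ is that of $-S\gamma^2/(t-v)$. It does not depend on $x$, and its $y$-derivative is $-2\sigma\alpha_{m-1}\alpha_1'/(t-v)$. It agrees with the required $\alpha_1'^2/(t-v)$, up to a function of $t$, exactly when $\alpha_1''=-\sigma\alpha_{m-1}$.
\item At infinity, by (\ref{inf}), $SY^2=S\gamma_\infty^2-tU+O(1)$ with $U$ given by (\ref{Ipsi}).
\end{itemize}
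This proves the first statement.

Conversely, take the data of Family I. Let $Z$ be the rational function whose only finite poles are the roots of $S$, with the principal parts of $\gamma_e\sqrt Q$ (or of $\gamma\sqrt{u-t}$), and such that $Z-\gamma_\infty\sqrt Q=O(1/t)$. By the residue theorem $Y=Z/\sqrt Q$ satisfies (\ref{inf}). The left-hand sides of (\ref{Z}) equal $(t-u)\sqrt Q\,Y_x$ and $(t-v)\sqrt Q\,Y_y$. They have no finite poles and tend to $\psi_x$ and $\psi_y$ at infinity, so (\ref{Z}) holds.

Thus $Q^{-3/2}\beta=dY$ is closed. By the list above, the invariant $SY^2+w(t)$ has the form (\ref{W}) for a suitable $w$. Proposition \ref{gen} gives $\dot F=0$ where $\psi_x\psi_y\ne0$, and then everywhere by continuity in $q$ and in the parameters.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The first statement is contained in Lemmas \ref{lemII} and \ref{lemI}. For the converse, shrink $D$ so that each of $u',v',\psi_x,\psi_y$ vanishes either nowhere or identically.

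If $\psi_x=\psi_y=0$, then $B=0$. If $\psi_y=0$ and $\psi_x\ne0$, then (\ref{B})--(\ref{V}) give $v'=B_y=U_y=0$, and $p_2+\int\lambda B\,dx$ is an integral. The case $\psi_x=0$, $\psi_y\neq0$ is symmetric.

Let $\psi_x\psi_y\ne0$. If $u$ and $v$ are both constant, then $\beta$ is closed. So $\beta=d(at+b)$, and Lemma \ref{lemII} applies. Otherwise we may assume that $u'\ne0$, because changing the sign of $F$ exchanges the roles of $u$ and $v$. If $dT\equiv0$, we apply Lemma \ref{lemI}. If not, we apply Proposition \ref{main} and Lemma \ref{lemII}.
\end{proof}

\section{Constant curvature}

Let $u'v'\ne0$, and write $u'^2=4S_1(u)$, $v'^2=-4S_2(v)$. The Gaussian curvature $K$ satisfies
$$
K(u-v)^3=2(S_1-S_2)-(u-v)(S_1'+S_2').
$$
If $K$ is constant, applying $\partial_u\partial_v$ shows that $S_1$ and $S_2$ are polynomials. Putting $u=v$ we then obtain the classical condition
\begin{equation}\label{cc}
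S_1=S_2=S=-Kt^3+s_2t^2+s_1t+s_0.
\end{equation}
On the Euclidean plane $\deg S=2$ corresponds to elliptic and $\deg S=1$ to parabolic coordinates.

\begin{theorem}
For the metric (\ref{cc}) the systems with $B\ne0$ and an integral (\ref{HF}) are, near a generic point, those of Family I with the same polynomial $S$ and the following ones, where $\mu,\nu$ are constants and $B$ is given by (\ref{B}):
\begin{enumerate}
\item[(a)] $\psi=\nu(u+v)$, \ $U=\mu(u+v)$;
\item[(b)] $\psi=\nu\sqrt{|Q(e)|}$, \ $U=\mu/Q(e)$, with any $e\in\mathbb R$;
\item[(c)] $\psi=\nu(u-v)^2$, \ $U=16K\nu^2(u-v)^2+\mu/(u-v)$;
\item[(d)] $\psi=\nu\int|a^2-h_2|^{-3/2}da$, \ $U=\mu a$, where $h=h_2t^2+h_1t+h_0$ is a non-constant real divisor of $S$, positive at $u$ and $v$, and the function
$$
a=\frac{\sqrt{h(u)}\pm\sqrt{h(v)}}{u-v}
$$
is not constant.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem 1 only Family II needs attention. Since $u'v'\ne0$, the conic contains no line $t=\mathrm{const}$. Adding to $\eta$ a linear function of $t$ does not change the system, and brings $G$ to one of the forms
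\begin{equation}\label{forms}
\kappa(\eta-\rho t^2),\qquad \kappa\big((t-e)\eta-\rho\big),\qquad \kappa\big(\eta^2-h(t)\big)
\end{equation}
with non-zero $\kappa,\rho,h$. By (\ref{II}), $u'^2$ and $-v'^2$ are the values of $CG_\eta^2$ at $z_1$ and $z_2$. Every component of the conic contains one of these moving points, so (\ref{cc}) means that $CG_\eta^2=4S(t)$ on the whole conic. This determines $C$ up to a product of $G$ and a linear function. Such a product adds to $U$ a constant and an arbitrary multiple of $a$.

In the first case of (\ref{forms}) we have $a=\rho(u+v)$, $c$ is constant, and $C=4S/\kappa^2$ is a solution. This gives (a).

In the second case $a=-\rho/Q(e)$ and $c=\kappa a$. On the conic $S/(t-e)^2$ is the restriction of a polynomial of degree at most 2, so there is a solution with $C_3=0$. This gives (b).

In the third case $c=\kappa(a^2-h_2)$. Modulo $G$ we can write $C=g_0(t)+g_1(t)\eta$ with polynomials $g_0,g_1$, and the condition becomes $g_1=0$, $\kappa^2hg_0=S$. If $h$ is not constant, then $\deg g_0\le2$ and we get (d). If $h$ is constant, then $a^2=4h/\lambda^2$, and the solution $C=g_0$ gives $\psi=-\lambda^2/(8\kappa^{3/2}h)$ up to sign and $U=K\lambda^2/(4\kappa^3h^2)$. This is (c).
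\end{proof}

On the round sphere (a) is the Clebsch system. The two-centre problem of Veselov and Ye \cite{VY1} is case (d) with $S=-t(t-e_2)(t-e_3)$ and $h=t$. For $K=0$ the theorem gives the missing elliptic and parabolic cases of the problem posed in \cite{DGRW}.

\section{Systems on the sphere}

We use Kolokoltsov's description of the quadratic integrals of geodesic flows on $S^2$ \cite{Ko,BMF}. In the analytic case it gives two possibilities, after replacing $F$ by a linear combination of $F$ and $H$.

(K1) The sphere is the quotient of the torus $\mathbb R^2/(2L_1\mathbb Z\times2L_2\mathbb Z)$ by the map $(x,y)\mapsto(-x,-y)$, and $x,y$ are Liouville coordinates. The functions $u,v$ are even and satisfy $u\ge e_2\ge v$ for a constant $e_2$, with equalities exactly for $x\in L_1\mathbb Z$ and $y\in L_2\mathbb Z$ respectively. At each of the four branch points $(x_0,y_0)$ we have
\begin{equation}\label{glue}
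u(x_0+\tau)=v(y_0+i\tau)\ \text{ for small }\tau,\qquad u''(x_0)>0.
\end{equation}

(K2) The sphere without two poles has Liouville coordinates $x\in\mathbb R$, $y\in\mathbb R/2\pi\mathbb Z$ with $v=0$. Near the poles $u$ is an analytic function of $\exp(-2|x|)$ with a simple zero.

Conversely, such data define an analytic metric with a quadratic integral.

\begin{theorem}
Suppose that a real analytic system on $S^2$ with $B\not\equiv0$ has an analytic quadratic integral and is not rotationally symmetric. Then it is one of the following.
\begin{enumerate}
\item[(A)] Family I, where $S$ has three consecutive simple real roots $e_1<e_2<e_3$ and is positive on $(e_2,e_3)$. Here $v\in[e_1,e_2]$ and $u\in[e_2,e_3]$.
\item[(B)] Family I with $v=0$, where $S=t^2+O(t^3)$ has a smallest positive root $e$, which is simple. Here $u\in[0,e]$.
\item[(C)] Family II with a non-degenerate conic containing a closed arc $E_1E_2E_3$ with the following properties. On this arc $C$ vanishes only at $E_1,E_2,E_3$, and $t-t(E_2)$ only at $E_2$. These zeros are simple, both functions are positive between $E_2$ and $E_3$, and $c>0$ for the chords of the arc. Here $z_2\in E_1E_2$ and $z_1\in E_2E_3$.
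\end{enumerate}
Conversely, all such data define analytic systems on $S^2$ with a quadratic integral.
\end{theorem}

\begin{proof}
The vector field $(\phi_1,\phi_2)$ is analytic and preserves area, so $\psi$ is analytic on $S^2$. By analyticity, cases (1) and (2) of Theorem 1 are excluded, and identities which hold on an open set persist.

Suppose that the system belongs to Family I. Then $u'^2=4S(u)$ and $u''=2S'(u)$ for all $x$. As $u$ is not constant, every root of $S$ which it attains is simple and is an extreme value of $u$. The same holds for a non-constant $v$. So (K1) gives (A). In the case (K2) we have $u'^2/u^2\to4$ at the poles, which gives (B).

Suppose now that the system belongs to Family II but not to Family I. Here $\delta=G^{3/2}\partial_\eta$, and $\delta^2(1/G)=\frac12G_\eta^2-GG_{\eta\eta}$ does not depend on $\eta$. So by Lemma \ref{lemI}
\begin{equation}\label{not}
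C/G\notin\mathbb C(t)+\mathbb C(t)\,G^{-1}.
\end{equation}
In particular, $G$ and $C$ cannot both have degree at most one in $\eta$.

In the case (K2) we may take $G=\kappa t\eta$. Then $b=b(y)$, $a=-b/u$ and $U=-C_3(1,a)/(\kappa a)$. Since $U$ is bounded as $u\to0$, the terms $\eta^3$ and $t\eta^2$ are absent from $C$. Further, $\psi=\sqrt u\,\alpha(y)$ with $\alpha^2$ proportional to $1/b$, and (\ref{II}) gives $4\alpha'^2/\alpha^2=-\kappa^2C(0,b)$. Differentiability of $\psi$ at a pole forces $\alpha'^2+\alpha^2$ to be constant. So the term $\eta^2$ is also absent, contrary to (\ref{not}).

Thus we are in the case (K1), and $G$ has one of the forms (\ref{forms}). The point $z_1(x)$ solves the system
\begin{equation}\label{ode}
z'=\theta\,(G_\eta,-G_t),\qquad \theta'=\tfrac12(G_\eta C_t-G_tC_\eta),\qquad \theta^2=C(z),
\end{equation}
and $z_2(y)$ solves the same system with $-C$ in place of $C$.

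We claim that these solutions are bounded, and hence exist for all $x,y$. As $u,v$ are bounded, this could fail only for the second form in (\ref{forms}), and only if $Q(e)$ vanishes somewhere. In that case $a=-\rho/Q(e)$ is unbounded, and the boundedness of $U$ again excludes $\eta^3$ and $t\eta^2$ from $C$. Since $Q(e)$ is proportional to $\psi^2$, it does not change sign, so $e$ is an extreme value of $u$ or $v$. Then $CG_\eta^2\to0$ along the conic as $t\to e$. This excludes $\eta^2$ and contradicts (\ref{not}).

Next, $z_1=z_2$ at each branch point. Otherwise $G=\kappa(\eta^2-h)$, and the two points have opposite non-zero values of $\eta$. Write
$$
C=g_0(t)+g_1(t)\eta+\big(\mu\eta+g_2(t)\big)G.
$$
By (\ref{glue}), $CG_\eta^2$ is the same function of $t$ near both points, so $g_1=0$. As we approach the branch point, $a\to\infty$ and $U=-\mu a+O(1)$, so $\mu=0$. This contradicts (\ref{not}).

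Hence at all four branch points $z_1$ and $z_2$ equal the same point $E_2$. Since $C(z_1)\ge0\ge C(z_2)$, we have $C(E_2)=0$, and there $0\ne u''=\theta'G_\eta$. So $E_2$ is a smooth point of the conic, and $C$ and $t-e_2$ have simple zeros at it. The conic is non-degenerate, because on a pair of lines $z_1$ and $z_2$ could meet only at the node.

For $0<x<L_1$ the point $z_1$ leaves $E_2$ and returns to it within the region $t>e_2$. So it reaches another zero $E_3$ of $C$. By uniqueness for (\ref{ode}) this zero is simple, and $z_1$ turns back there. The same argument for $z_2$ gives $E_1$, and we obtain (C).

For the converse, the solutions $u(x),v(y)$ satisfy (K1) in the cases (A), (C), and (K2) in the case (B). Near a branch point, taken as the origin, $(x+iy)^2$ is a coordinate on the sphere. So $xy$ and all symmetric analytic functions of $x^2$ and $-y^2$ are analytic there.

It follows in the case (A) that $\sqrt{Q(e_j)}$, $j=1,2,3$, continued analytically in $x,y$, are analytic on $S^2$. At the other roots $Q$ does not vanish. So the coefficients of $N=2SZ$ are analytic. The same holds in the case (B), where the root $0$ contributes a multiple of $\sqrt u\cos(y-y_0)$. In the case (C) the coefficients $a,b$ are symmetric analytic functions of $z_1,z_2$, and $N=c^{-1/2}(GC_\eta-CG_\eta)$.

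In all cases, therefore, $\psi$ and the coefficients of the expansions of $W$ and $N/Q^2$ at $t=\infty$ are analytic. These coefficients include $-U$ and $V$. Comparing $dW=NQ^{-2}\beta$ with (\ref{V}) shows that the coefficient of $1/t$ in $N/Q^2$ is $-2B$. So $H$, $F$ and $B$ are analytic on $S^2$.
\end{proof}

The regular systems with constant magnetic field in the second family of \cite{VY2} belong to (C), with the conic $\eta^2=t$.

\section{Concluding remarks}

Marikhin and Sokolov \cite[Theorem 2]{MS} expressed the solution of the Hamilton--Jacobi equation on the level $H=h$, $F=f$ through integrals along the curve $W=f-th$. Theorem 1 shows that this curve is always algebraic. It is the curve $SY^2+w=f-th$ in Family I and a double cover of the plane cubic $C=(f-th)G$ in Family II. For the two-centre problem of \cite{VY1} with monopole charge $\nu$, in our normalisation, the cubic is
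$$
(\mu\eta+th-f)(\eta^2-t)=\nu^2(t-e_2)(t-e_3).
$$

Two related questions are not treated here. For indefinite metrics the quadratic part of $F$ can have a Jordan block, which is not covered by the normal form (\ref{HF}). In the quantum case the last equation in (\ref{V}) acquires an extra term \cite{VY2}. It would be interesting to know whether the generating function $W$ has a quantum analogue leading to a similar classification.

\end{document}
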